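\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\gF}{\mathsf F}
\newcommand{\gG}{\mathsf G}
\newcommand{\gR}{\mathsf R}

\begin{document}

\title{Sampling from a Gibbs measure in a constant number of rounds of the Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $O(n\log n)$ steps of the Gibbs sampler, for a pair interaction of bounded total strength on $n$ sites, can be simulated in $O(1)$ rounds of the Congested Clique, whatever the maximum degree $\Delta$. This gives constant-round samplers for proper colorings with $q\ge(2+\eta)\Delta$ colors, for the hard-core model up to its uniqueness threshold, and for the Ising model under Dobrushin's condition. Whether $O(\log n)$ rounds could be improved was an open question. The main ingredient is a parallel iteration in which unlikely moves act with a delay; it turns the dynamics into a Boolean circuit of logarithmic depth. For the same models we approximate the partition function within a factor $1\pm\e$ in $O(\e^{-2}\log^5 n)$ rounds. For colorings the previous bound was $\tilde O(\e^{-2}n^{1/3})$.
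\end{abstract}

\tableofcontents

\section{Introduction}

The Congested Clique \cite{LPPP} is a model of synchronous distributed computation on a graph $G$ with vertex set $V=\{1,\dots,n\}$. Each vertex is a machine that initially knows only its own edges. In one round, every machine may send one \emph{word} of $O(\log n)$ bits to every other machine. Two features distinguish it from the \emph{local} models, where messages travel along the edges of $G$.
\begin{itemize}
\item Distance in $G$ is no obstacle. Minimum spanning trees \cite{JN} and proper $(\Delta+1)$-colorings \cite{CFGUZ}, where $\Delta$ is the maximum degree, are found in $O(1)$ rounds.
\item The amount of data is an obstacle. Collecting $G$ at one machine costs up to order $\Delta$ rounds, so the interesting bounds are those that are uniform in $\Delta$.
\end{itemize}
Distributed sampling from Gibbs measures was taken up in \cite{FSY}. Parallel Metropolis chains produce a random coloring with $q\ge(2+\eta)\Delta$ colors in $O(\log n)$ rounds \cite{FG,FHY1}, and large classes of single-site dynamics admit a parallel simulation \cite{FHY2,LY}. In local models $\Omega(\log n)$ rounds are necessary \cite{FSY,GJL}.

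This lower bound does not apply to the Congested Clique, and Sobel \cite{S} records two problems. The first is whether one can sample in $o(\log n)$ rounds. The second concerns counting. He approximates the number of colorings, for $q\ge(2+\eta)\Delta$, in $\tilde O(\e^{-2}n^{1/3})$ rounds, and asks whether much faster counting is possible. He obtains $\tilde O(\e^{-2})$ rounds in one special case, the hard-core model with fugacity at most $(1-\eta)/(\Delta-1)$.

In this paper we answer both questions affirmatively. We write each update of the Gibbs sampler as a sequence of random proposals, of which the first admissible one is accepted. As in palette sparsification \cite{ACK}, few pairs of proposals conflict, and the conflicts determine the trajectory. They do not, however, give a shallow computation directly. An update may need order $\log n$ proposals, and allowing for this at every step makes the chains of possible dependence too long. We therefore run a parallel fixed-point iteration, as in \cite{LY}, but with delays: the $l$-th proposal is judged against the configuration of $l$ iterations earlier. Since this proposal is accepted with probability exponentially small in $l$, the delay does not spoil convergence. At the same time it pays for the depth of the computation, and the whole iteration becomes a circuit of fan-in two, size $n\log^{O(1)}n$ and depth $O(\log n)$. Such a circuit can be evaluated in $O(1)$ rounds.

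The resulting sampler is Theorem \ref{main}, which is proved in Section \ref{proofs}. Section \ref{count} deals with counting. There we run about $n$ chains at once, and make them only pairwise independent, so that one short public seed describes the proposals of all of them.

\subsection{Definitions}\label{defs}

Let $S$ be a set of $n^{O(1)}$ spin values. A \emph{spin system} consists of probabilities $b_v$ on $S$, for $v\in V$, and functions $A_{vu}:S^2\to[0,1]$ with $A_{vu}(a,a')=A_{uv}(a',a)$. We set $A_{vu}\equiv1$ when $uv$ is not an edge, in particular when $u=v$. The Gibbs measure on $S^V$ is
\[
\pi(\s)\propto\prod_v b_v(\s_v)\prod_{u<v}A_{uv}(\s_u,\s_v).
\]
Put
\[
z_v(\s)=\sum_{a}b_v(a)\prod_uA_{vu}(a,\s_u),\qquad
\kappa_{vu}=\max_{a'}\sum_ab_v(a)\bigl(1-A_{vu}(a,a')\bigr).
\]
One step of the \emph{Gibbs sampler} chooses a uniform site $v$ and gives it the spin $a$ with probability $b_v(a)\prod_uA_{vu}(a,\s_u)/z_v(\s)$. We denote its transition matrix by $P$, and total variation distance by $\|\cdot\|$.

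Machine $v$ knows $b_v$, the functions $A_{vu}$, and an initial spin $\s^0_v$. Each $A_{vu}$ is specified by $O(1)$ words, for instance by a coupling constant. A sampler ends with machine $v$ holding the $v$-th spin of the sample. Only rounds are counted, but our local computations take polynomial time whenever the entries of $b_v$ and $A_{vu}$ can be computed in polynomial time.

We let machines draw exactly from the distributions involved. There will be polynomially many draws, each with polynomially many relevant outcomes, so using $O(\log n)$ fair bits for each costs an arbitrarily small inverse power of $n$ in total variation. Throughout, $\log=\log_2$ and $n$ is larger than a suitable constant.

We consider three examples, with $\eta\in(0,1)$ fixed.
\begin{itemize}
\item[(i)] \emph{The antiferromagnetic Potts model} with $q\ge(2+\eta)\Delta$ colors. Here $b_v$ is uniform and, on edges, $A_{vu}(a,a')$ equals $\theta\in[0,1]$ if $a=a'$ and $1$ otherwise. For $\theta=0$, $\pi$ is uniform on proper colorings.
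\item[(ii)] \emph{The hard-core model} with $\Delta\ge3$ and fugacity
\[
\lambda\le(1-\eta)\lambda_c(\Delta),\qquad \lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}.
\]
Here $S=\{0,1\}$, $b_v(1)=\lambda/(1+\lambda)$, and $A_{vu}(a,a')=1-aa'$ on edges.
\item[(iii)] \emph{The Ising model} with arbitrary fields $h_v$ and couplings satisfying
\[
\max_v\sum_u\tanh|J_{vu}|\le1-\eta .
\]
Here $S=\{-1,1\}$, $b_v(a)\propto e^{h_va}$ and $A_{vu}(a,a')=e^{J_{vu}aa'-|J_{vu}|}$.
\end{itemize}
The initial configuration $\s^0$ is the empty set in (ii), and is arbitrary in (i) and (iii).

\subsection{Results}

Our main result separates the simulation of the chain from its mixing. The first hypothesis bounds the total strength of the interaction at a site, and is akin to the Lipschitz condition of \cite{FHY2}. The second says that a site is never close to being frozen by its neighbors. Neither is a smallness condition, and hard constraints are allowed.

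\begin{theorem}\label{main}
Fix $\Lambda\ge1$, $p\in(0,1)$ and $c>0$. Suppose that for every $v$:
\begin{itemize}
\item[(a)] $\sum_u\kappa_{vu}\le\Lambda$ and $\sum_u\kappa_{uv}\le\Lambda$;
\item[(b)] $z_v(\s)\ge p$ for all $\s\in S^V$.
\end{itemize}
Then, for every $m\le n^2$, there is an algorithm that always stops within
\[
O\Bigl(1+\frac{m}{n\log n}\Bigr)
\]
rounds and whose output has law within total variation distance $n^{-c}$ of $P^m(\s^0,\cdot)$. The implied constant does not depend on $n$, $\Delta$ or the spin system.
\end{theorem}

The hypotheses, together with the mixing that is needed, hold in our examples.

\begin{proposition}\label{models}
Models (i)--(iii) satisfy (a) and (b) with $\Lambda$ and $p$ depending only on $\eta$. For every $c>0$ there is $C=C(\eta,c)$ such that $\|P^m(\s^0,\cdot)-\pi\|\le n^{-c}$ for $m\ge Cn\log n$. Consequently each of these models can be sampled within total variation distance $n^{-c}$ in $O(1)$ rounds.
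\end{proposition}

By the \emph{partition function} we mean the number of proper colorings in (i), the sum of $\lambda^{|\s|}$ over independent sets in (ii), and $\sum_\s\exp(\sum_{u<v}J_{uv}\s_u\s_v+\sum_vh_v\s_v)$ in (iii).

\begin{theorem}\label{counting}
Let $n^{-1/2}\le\e<1$. For each of the models (i)--(iii) there is an algorithm that runs for $O(\e^{-2}\log^5n)$ rounds and, with probability at least $3/4$, returns the partition function within a factor $1\pm\e$.
\end{theorem}

For smaller $\e$, the bound exceeds the $O(n)$ rounds needed to collect the whole input.

\subsection{Discussion and open problems}

\begin{itemize}
\item[1-] \textbf{Range of parameters}

For the hard-core model the range cannot be extended past $\lambda_c(\Delta)$ by an algorithm with polynomial local computation, unless $\mathrm{NP}=\mathrm{RP}$ \cite{Sly,SS}. For the Ising model with constant coupling $J$, we cover the uniqueness region $(\Delta-1)\tanh|J|\le1-\eta$. Indeed, (iii) holds with $\eta/2$ when $\Delta\ge1+2/\eta$, and graphs of smaller degree can be collected in $O(1)$ rounds. For colorings, (a) and (b) hold as soon as $q\ge(1+\eta)\Delta$. Any mixing bound of order $n\log(n/\text{error})$ for the Gibbs sampler in that range gives a constant-round sampler, once an admissible initial state is available.

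\item[2-] \textbf{Interactions that are not absolutely summable}

Hypothesis (a) fails for the Sherrington--Kirkpatrick model, where the sums have order $\sqrt n$. We do not know whether that model can be sampled in $O(1)$ rounds at high temperature.

\item[3-] \textbf{Counting}

We have not optimized the power of the logarithm in Theorem \ref{counting}, and we leave open whether $O(1)$ rounds suffice for fixed $\e$. The dependence on $\e$ is harder to remove. For general rapidly mixing pair interactions, precision of order $n^{-2}$ is as hard as triangle detection \cite{S}.
\end{itemize}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{sim}

It is enough to simulate $m=O(n\log n)$ steps in $O(1)$ rounds with error $O(n^{-c})$, for every fixed $c$ and every initial configuration. A longer run is cut into at most $n$ such pieces, and the errors add.

\paragraph{Proposals.}
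Independently for $t=1,\dots,m$, choose a uniform site $v_t$, independent spins $a_{t,1},a_{t,2},\dots$ with law $b_{v_t}$, and independent uniform variables $U_{t,j,u}\in(0,1]$ for $j\ge1$ and $u\in V$. We call the pair $(t,j)$ a \emph{proposal}. Add to $S$ a blank symbol $*$, with $A_{vu}(\cdot,*)=1$. The proposal $(t,j)$ \emph{passes} against $y\in(S\cup\{*\})^V$ if
\[
U_{t,j,u}\le A_{v_tu}(a_{t,j},y_u)\qquad\text{for all }u.
\]
Edge tests of this kind are used in \cite{FSY}. Given $v_t$, the proposals of step $t$ are independent. By (b), each passes against any fixed $y$ with probability at least $p$, since blanks can only help.

Let $X_0=\s^0$. Let $I_t$ be the first $j$ such that $(t,j)$ passes against $X_{t-1}$, and obtain $X_t$ from $X_{t-1}$ by putting $a_{t,I_t}$ at $v_t$. This is rejection sampling from the conditional law at $v_t$, so $X_m$ has law $P^m(\s^0,\cdot)$.

\paragraph{The delayed iteration.}
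We define configurations $Y^k_t\in(S\cup\{*\})^V$ for all $k\ge0$, by induction on $t$, starting from $Y_0^k=\s^0$. Let
\begin{align*}
I_t^k&=\min\{j:\ (t,j)\text{ passes against }Y^k_{t-1}\},\\
L_t^k&=\max\{l\in\{1,\dots,k\}:\ I_t^{k-l}=l\}.
\end{align*}
Obtain $Y_t^k$ from $Y^k_{t-1}$ by putting $a_{t,L_t^k}$ at $v_t$. If the set defining $L_t^k$ is empty, set $L_t^k=0$ and put $*$ instead.

Different delays may nominate different indices $l$. Selecting one of them makes $Y_t^k$ a configuration, so that (b) applies to it. Selecting the largest will keep the circuit shallow.

\begin{lemma}\label{conv}
Let $\rho=\sqrt{1-p}$ and $M=1+4\Lambda\rho^{-3}(1-\rho)^{-2}$. For all $t,k\ge0$,
\[
e_t(k):=\max_u\PP\bigl(Y_t^k(u)\ne X_t(u)\bigr)\le\rho^k(1+M/n)^t .
\]
\end{lemma}

\begin{proof}
We use induction on $t$; note that $e_0(k)=0$. For $1\le l\le k$, let $E_l$ be the event that exactly one of $I_t$ and $I_t^{k-l}$ equals $l$. If $I_t\le k$ and no $E_l$ occurs, then the set defining $L_t^k$ is $\{I_t\}$. Hence
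\begin{equation}\label{incl}
\{L_t^k\ne I_t\}\subset\{I_t>k\}\cup\bigcup_{l=1}^kE_l .
\end{equation}
Condition on all variables of the steps before $t$, and on $v_t=v$. This fixes $x=X_{t-1}$ and $y=Y_{t-1}^{k-l}$. A proposal can have different outcomes against $x$ and $y$ only if, at some $u$ with $x_u\ne y_u$, it fails the test for $x_u$ or for $y_u$. This has probability at most $2\sum_u\kappa_{vu}\one\{x_u\ne y_u\}$.

On $E_l$, some proposal $(t,j)$ with $j\le l$ has different outcomes. Moreover, against one of $x$ and $y$, all the proposals $(t,i)$ with $i<l$ and $i\ne j$ fail, and there are at least $l-2$ of them. By independence, the conditional probability of $E_l$ is at most
\[
4l(1-p)^{l-2}\sum_u\kappa_{vu}\one\{x_u\ne y_u\}.
\]
We now average over the earlier steps, which are independent of $v_t$. By (\ref{incl}), (a) and the induction hypothesis,
\[
\PP(L_t^k\ne I_t\mid v_t=v)\le\rho^{2k}+4\Lambda\sum_{l=1}^kl\rho^{2l-4}e_{t-1}(k-l)\le M\rho^k(1+M/n)^{t-1}.
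\]
Since $v_t=v$ with probability $1/n$, we get
$e_t(k)\le e_{t-1}(k)+\frac Mn\rho^k(1+M/n)^{t-1}$, which completes the induction.
\end{proof}

We can therefore fix $K=O(\log n)$ such that
\begin{equation}\label{Ygood}
\PP(Y_m^K\ne X_m)\le n\rho^Ke^{Mm/n}\le n^{-c}.
\end{equation}
It remains to compute $Y_m^K$.

\paragraph{Conflicts.}
For $j,l\le K$, let $\mathcal C(t,j,l)$ be the list of the steps $s<t$ such that $s$ is the last step before $t$ at the site $u=v_s$, and
\[
U_{t,j,u}>A_{v_tu}(a_{t,j},a_{s,l}).
\]
We order the list from the most recent step to the oldest. We call $(t,j)$ \emph{blocked} if $U_{t,j,u}>A_{v_tu}(a_{t,j},\s^0_u)$ for some site $u$ that is not updated before $t$.

A \emph{trail} is a sequence of proposals $(t_0,j_0),\dots,(t_\nu,j_\nu)$ together with indices $l_1,\dots,l_\nu$, where all $j_i,l_i\le K$, such that
\[
t_i\in\mathcal C(t_{i-1},j_{i-1},l_i)\quad(1\le i\le\nu),\qquad\sum_{i=1}^\nu(l_i+j_i)\le2K .
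\]
Let $r_i\ge1$ be the position of $t_i$ in its list. The \emph{weight} of the trail is $\sum_ir_i$.

\begin{lemma}\label{trails}
Let $m=O(n\log n)$ and $K=O(\log n)$. There is $D=O(\log n)$ such that, with probability at least $1-n^{-c}$, every trail has weight less than $D$ and every site is updated fewer than $D$ times. On this event every list $\mathcal C(t,j,l)$ has length less than $D$.
\end{lemma}

\begin{proof}
Suppose some trail has weight at least $D$. Shortening it, and moving its last step towards the head of its list, gives a trail of weight exactly $D$. Such a trail is determined by $(t_0,j_0)$, by the sequence $(l_1,j_1,l_2,j_2,\dots)$, and by the composition $(r_i)$ of $D$. There are at most $mK\,2^{2K}2^D$ choices for these data. Fix one.

Examine the steps $s=t_0-1,t_0-2,\dots,1$ in this order, starting with $i=1$. Call $s$ a \emph{hit} if $s\in\mathcal C(t_{i-1},j_{i-1},l_i)$. At the $r_i$-th hit of stage $i$, set $t_i=s$ and move to stage $i+1$. The trail exists only if $D$ hits occur.

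When we reach $s$, the site $v=v_{t_{i-1}}$ and the spin $a=a_{t_{i-1},j_{i-1}}$ have been revealed, while nothing of step $s$ has. If $u=v_s$ has already appeared between $s$ and $t_{i-1}$, there is no hit. Otherwise $U_{t_{i-1},j_{i-1},u}$ has not yet been looked at. The conditional probability of a hit is thus at most
\[
\frac1n\sum_u\sum_{a'}b_u(a')\bigl(1-A_{uv}(a',a)\bigr)\le\frac1n\sum_u\kappa_{uv}\le\frac\Lambda n .
\]
So $D$ hits have probability at most $\binom mD(\Lambda/n)^D\le4^{-D}$, provided $D\ge4e\Lambda m/n$. The same bound holds for the probability that a given site is updated at least $D$ times. The total failure probability is at most $mK4^K2^{-D}+n4^{-D}$, which is below $n^{-c}$ for a suitable $D=O(\log n)$. The last assertion follows by taking $\nu=1$ and $j_1=1$.
\end{proof}

Ordering the lists by recency is essential here: it makes the successive stages of a trail use disjoint intervals of time.

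\paragraph{The circuit.}
For $1\le j\le K$, $0\le k\le K$ and $1\le l\le k$, consider the Boolean variables
\begin{gather*}
\gF(t,j,k)=\one\{(t,j)\text{ fails against }Y^k_{t-1}\},\\
\gG(t,l,k)=\one\{I_t^{k-l}=l\},\qquad\gR(t,l,k)=\one\{L_t^k=l\}.
\end{gather*}
Directly from the definitions,
\begin{align}
\gF(t,j,k)&=\one\{(t,j)\text{ is blocked}\}\vee\bigvee_{l=1}^k\Bigl(\bigvee_{s\in\mathcal C(t,j,l)}\gR(s,l,k)\Bigr),\label{eqF}\\
\gR(t,l,k)&=\gG(t,l,k)\wedge\bigwedge_{l'=l+1}^k\neg\gG(t,l',k),\label{eqR}\\
\gG(t,l,k)&=\bigwedge_{j=1}^{l-1}\gF(t,j,k-l)\wedge\neg\gF(t,l,k-l).\label{eqG}
\end{align}
A \emph{gate} is any Boolean function of at most two inputs; gates without inputs are constants. The \emph{depth} of a gate is the length of the longest path from it to a constant. We realize each conjunction or disjunction above, with its terms in the order written, as a chain $x_1\circ(x_2\circ(x_3\circ\cdots))$, absorbing negations into the gates. The $i$-th term is then at distance at most $i$ from the top of its chain.

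\begin{lemma}\label{depth}
On the event of Lemma \ref{trails}, the circuit (\ref{eqF})--(\ref{eqG}) has $O(K^3D)$ gates for each step $t$, and every gate has depth at most $D+8K$.
\end{lemma}

\begin{proof}
For each $t$ there are $O(K^2)$ variables, and each uses $O(KD)$ gates. Between two consecutive $\gF$ variables, a path has the form
\[
\gF(t,j,k)\to\gR(s,l,k)\to\gG(s,l',k)\to\gF(s,j',k-l'),
\]
where $l,j'\le l'$ and $s$ is the $r$-th element of $\mathcal C(t,j,l)$. The length of this portion is at most
\[
(l+1+r)+(l'-l+1)+l'\le r+4l' .
\]
The last argument decreases by $l'$ in each portion, so the values of $l'$ along a path sum to at most $K$. The proposals visited therefore form a trail, and the portions have total length at most $D+4K$. Any path extends to one that starts at a variable and ends at a constant. Such a path has length at most $2K$ before its first $\gF$ variable, and at most $K+1$ after its last one.
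\end{proof}

\paragraph{The algorithm.}
We use two facts about the Congested Clique. The first is Lenzen's theorem \cite{L}: \emph{if every machine is the source of $O(n)$ words and the destination of $O(n)$ words, then all of them can be delivered deterministically in $O(1)$ rounds.} The second is proved in Section \ref{eval}.

\begin{proposition}\label{circuit}
Fix $\alpha\ge1$. Suppose that each machine stores at most $\log^\alpha n$ gates of a circuit. A gate is stored with the names of its inputs, and a name is a word that identifies the machine storing that gate. Then, in $O(1+d/\log n)$ rounds, every machine learns the values of all its gates of depth at most $d$.
\end{proposition}

Before each exchange below, the machines tell each other how many words they are about to send. If one of the stated bounds is violated, or a list turns out to have length $D$ or more, they all stop and output $\s^0$. This costs $O(1)$ rounds, and no stop occurs on the event of Lemma \ref{trails}.

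\begin{enumerate}
\item Machine $t\bmod n$ is the \emph{owner} of step $t$. It draws $v_t$ and sends $t$ to $v_t$, which draws $a_{t,1},\dots,a_{t,K}$. Each site receives fewer than $D$ steps.

\item Split $V$ into $g=\lfloor\sqrt n\rfloor$ blocks of size at most $2\sqrt n$, and assign a distinct \emph{helper} machine to each ordered pair of blocks. Each site $v$ sends $\s_v^0$, its steps and their proposed spins to the at most $2g$ helpers whose pair involves its block. For each $u$, it also sends $A_{vu}$ to the helper of the pair (block of $v$, block of $u$). Every machine sends and receives $O(n+\sqrt n\,DK)=O(n)$ words.

\item The helper of $(V',V'')$ draws $U_{t,j,u}$ for $v_t\in V'$, $j\le K$ and $u\in V''$. It finds the elements $s\in\mathcal C(t,j,l)$ with $v_s\in V''$, and decides whether $(t,j)$ is blocked by a site of $V''$. It sends these results to the owner of $t$. Every machine sends and receives $\sqrt n\log^{O(1)}n$ words.

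\item The owner of $t$ now knows all the gates with first argument $t$. Each machine holds $O(\log^5n)$ gates. Apply Proposition \ref{circuit} with $d=D+8K=O(\log n)$.

\item A site $v$ whose last step is $t$ obtains $L_t^K$ from the owner of $t$ and outputs $a_{t,L_t^K}$. It outputs $\s^0_v$ if it was never updated, or if $L_t^K$ is zero or has not been computed.
\end{enumerate}

The algorithm always takes $O(1)$ rounds. By (\ref{Ygood}) and Lemmas \ref{trails} and \ref{depth}, its output equals $X_m$ with probability at least $1-2n^{-c}$. This proves Theorem \ref{main}. \qed

\subsection{Evaluation of shallow circuits}\label{eval}

Assigning a tuple of parts of the input to each machine is a technique from subgraph listing \cite{DLP}. Bui, Chandra, Chang, Dory and Leitersdorf \cite{BCCDL} use it, and iterate it, to find nearest nodes; see also \cite{CEFH} for the simulation of local algorithms. The next lemma is a variant of their procedure. We give the proof because our graph has more than $n$ nodes.

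\begin{lemma}\label{collect}
Let $W=\log^{O(1)}n$ be an integer. Consider a directed graph of which each machine stores at most $W$ nodes. Each node has a record of at most $W$ words, which includes the names of its out-neighbors. Let $d\ge1$ satisfy $(dW^2)^d\le n^{1/4}$, and suppose that at most $n^{1/2}$ nodes can be reached from any node in at most $d$ steps. Then, in $O(1)$ rounds, each machine learns the records of all nodes reachable in at most $d$ steps from its own.
\end{lemma}

\begin{proof}
Put $B=dW^2$. Partition the machines into $B$ \emph{bins} of size at most $\lceil n/B\rceil$. Partition them also into \emph{teams} of size between $B^d$ and $2B^d$. In each team, assign the $B^d$ sequences of $d$ bins to distinct members.

Each such member receives the records stored in its team and in the bins of its sequence. This amounts to at most $2B^dW^2+d\lceil n/B\rceil W^2=O(n)$ words. A given bin occurs in at most $dB^{d-1}$ sequences, and there are at most $n/B^d$ teams. Hence each machine sends its at most $W^2$ words to at most $nd/B+2B^d$ others, which is again $O(n)$ words.

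For every node $x$ stored in its team, a member finds the nodes that can be reached from $x$ in at most $d$ steps using only nodes whose records it holds. It sends their records to the machine storing $x$. In this exchange every machine sends and receives $O(B^dW^2n^{1/2})=O(n)$ words. Lenzen's theorem applies to both exchanges.

Finally, a walk $x,x_1,\dots,x_{d'}$ with $d'\le d$ is seen by any member of the team of $x$ whose sequence begins with the bins of $x_1,\dots,x_{d'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{circuit}]
Direct the edges from each gate to its inputs. The record of a gate consists of its function, the names of its inputs, and its value if this is already known. Put
\[
W=\lceil\log^{\alpha+2}n\rceil,\qquad d_1=\lceil\log\log n\rceil,\qquad d_2=\Bigl\lfloor\frac{\gamma\log n}{\log\log n}\Bigr\rfloor,\qquad\gamma=\frac1{8\alpha+24}.
\]
At most $2^{d_1+1}\le4\log n$ gates lie within $d_1$ steps of a given gate, and $(d_1W^2)^{d_1}=2^{O((\log\log n)^2)}$. So Lemma \ref{collect} applies with $d_1$.

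Now form a second graph, in which the out-neighbors of a gate are all the gates within $d_1$ steps of it. Append their names to its record, which then has $O(\log n)$ words. We have
\[
(d_2W^2)^{d_2}\le(\log n)^{(2\alpha+6)d_2}\le n^{1/4},\qquad2^{d_1d_2+1}\le2n^{2\gamma}\le n^{1/2}.
\]
Hence Lemma \ref{collect} applies to the second graph with $d_2$. In $O(1)$ rounds, each machine thus learns the records of all gates within $d_1d_2\ge\frac\gamma2\log n$ steps of its own.

If the values of all gates of depth at most $d'$ were known beforehand, each machine can now evaluate its gates of depth at most $d'+d_1d_2$. Starting from the constants and repeating $O(1+d/\log n)$ times proves the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{models}}

We first check (a) and (b).

In (i), $\kappa_{vu}\le1/q$ on edges and $z_v\ge1-\Delta/q$. So $\Lambda=1$ and $p=1/2$ suffice.

In (ii), $\kappa_{vu}\le\lambda$ on edges and $z_v\ge1/(1+\lambda)$. Since $\lambda_c(\Delta)\le4/(\Delta-2)$, we can take $\Lambda=12$ and $p=1/5$.

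In (iii), $\kappa_{vu}\le1-e^{-2|J_{vu}|}\le2\tanh|J_{vu}|$, so $\Lambda=2$ suffices. Since $\operatorname{artanh}x\le x/(1-x)$, we also have
\begin{equation}\label{Jsum}
\sum_u|J_{vu}|\le1/\eta ,
\end{equation}
and we can take $p=e^{-2/\eta}$.

For mixing in (ii) we use the following theorem of Chen, Feng, Yin and Zhang \cite{CFYZ}; see also \cite{CE}. \emph{If $\Delta\ge3$ and $\lambda\le(1-\eta)\lambda_c(\Delta)$, then the Gibbs sampler started from any independent set is within distance $\zeta$ of $\pi$ after $C(\eta)\,n\,(2\ln n+\ln\frac1{2\zeta^2})$ steps.}

In (i) and (iii) the classical Dobrushin argument applies, and we recall it. Let $\gamma_{vu}$ be the largest total variation distance between the update laws at $v$ for two configurations of $S^V$ that differ only at $u$. In (iii),
\[
\gamma_{vu}\le\sup_x\tfrac12\bigl|\tanh(x+J_{vu})-\tanh(x-J_{vu})\bigr|=\tanh|J_{vu}| .
\]
In (i), let $\mu_a$ and $\mu_{a'}$ be the update laws at $v$ when the neighbor $u$ has color $a$ and $a'$ respectively. Give a color the weight $\theta^k$ if it appears on $k$ neighbors of $v$. Both total weights are at least $q-\Delta$, and we may assume that the one for $\mu_a$ is the smaller. Then $\mu_a\ge\mu_{a'}$ at every color other than $a$, so $\|\mu_a-\mu_{a'}\|\le\mu_{a'}(a)\le1/(q-\Delta)$.

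In both cases $\sum_u\gamma_{vu}\le1-\eta/2$. Couple the chain with a stationary copy, using the same site and an optimal coupling at each step. The largest probability of disagreement at a site is multiplied by at most $1-\eta/(2n)$ per step. Hence $\|P^m(\s^0,\cdot)-\pi\|\le ne^{-\eta m/(2n)}$.

The last assertion of the proposition now follows from Theorem \ref{main}. \qed

\section{The partition function}\label{count}

In this section we prove Theorem \ref{counting}. It is known that $\tilde O(\e^{-2}n)$ independent samples, at temperatures fixed in advance, suffice for counting \cite{LYZ,HKLYZ}. The cost $n^{1/3}$ in \cite{S} arises from comparing the proposals of all these chains across all edges. We avoid it by making the proposals public. This is possible if the chains are only pairwise independent, so we need an estimator that is a sum. We use thermodynamic integration \cite{GM}, with a variance bound in the spirit of \cite{H,LYZ}. Constants in this section may depend on $\eta$.

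\subsection{Integration over the temperature}

We embed each model in a family
\[
\pi_\beta(\s)=\frac{w(\s)e^{-\beta H(\s)}}{Z(\beta)},\qquad0\le\beta\le\beta_* .
\]
\begin{itemize}
\item[(i)] Let $w\equiv1$, let $H$ be the number of monochromatic edges, and let $\beta_*=\ln(100n^2/\e)$. Then $Z(0)=q^n$. Under $\pi_\beta$, an edge is monochromatic with probability at most $e^{-\beta}/(q-\Delta)$. So the number of proper colorings, which equals $Z(\beta_*)\pi_{\beta_*}(H=0)$, lies between $(1-\e/100)Z(\beta_*)$ and $Z(\beta_*)$.

\item[(ii)] Let $w(\s)=\lambda^{|\s|}$ on independent sets, let $H=|\s|$, and take the same $\beta_*$. The partition function is $Z(0)$, and $1\le Z(\beta_*)\le(1+\lambda e^{-\beta_*})^n\le e^{\e/100}$.

\item[(iii)] Let $w(\s)=\exp(\sum_vh_v\s_v+\sum_{u<v}|J_{uv}|)$, let $\beta_*=1$, and let
\[
H=\sum_{u<v}H_{uv},\qquad H_{uv}=2|J_{uv}|\,\one\{J_{uv}\s_u\s_v<0\}.
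\]
The partition function is $Z(1)$. Every machine can compute $Z(0)$ once each $v$ has broadcast $h_v$ and $\sum_u|J_{vu}|$.
\end{itemize}
Each $\pi_\beta$ is a model of the same type with the same $\eta$, so Proposition \ref{models} holds uniformly in $\beta$. In all three cases it suffices to estimate
\[
Q=\ln\frac{Z(0)}{Z(\beta_*)}=\int_0^{\beta_*}\bar H(\beta)\,d\beta,\qquad\bar H(\beta)=\pi_\beta(H),
\]
within an additive error $\e/4$. We have $0\le H\le n^2$ and $Q=O(n)$. The latter follows from $Z(\beta_*)\ge(q-\Delta)^n$ in (i), from $Z(0)\le5^n$ in (ii), and from (\ref{Jsum}) in (iii).

In (iii), $H$ involves too many edges to be communicated. We keep each edge independently with probability $\omega_{uv}=\min(1,2|J_{uv}|)$, and let $\hat H$ be the sum of $H_{uv}/\omega_{uv}$ over the edges kept. By (\ref{Jsum}), each term is at most $2/\eta$, so
\begin{equation}\label{thin}
\EE(\hat H\mid\s)=H(\s),\qquad\Var(\hat H\mid\s)\le\frac2\eta H(\s).
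\end{equation}
In (i) and (ii) we set $\hat H=H$.

Let $\delta=c_0\e^2/n$, with $c_0$ a small constant, and define
\[
\beta_i=\min\Bigl\{\beta_*,\frac{(1+\delta)^i-1}{n^2}\Bigr\},\qquad\delta_i=\beta_{i+1}-\beta_i\le\delta(\beta_i+n^{-2}).
\]
The sequence reaches $\beta_*$ after $N=O(\e^{-2}n\log n)$ steps. For $0\le i<N$, choose $\tau_i$ uniformly in $[\beta_i,\beta_{i+1}]$, draw a configuration from $\pi_{\tau_i}$, and let $Q_i$ be $\delta_i$ times the corresponding value of $\hat H$.

\begin{lemma}\label{variance}
We have $\sum_i\EE Q_i=Q$. If $c_0$ is small enough, then $\sum_i\Var Q_i\le\e^2/1000$.
\end{lemma}

\begin{proof}
The first claim holds because $\EE Q_i=\int_{\beta_i}^{\beta_{i+1}}\bar H$. For the second, recall that $\bar H'(\beta)=-\Var_{\pi_\beta}H$, and put $\Gamma_i=\bar H(\beta_i)-\bar H(\beta_{i+1})\ge0$. Then
\[
\EE\Var_{\pi_{\tau_i}}H=\Gamma_i/\delta_i,\qquad\Var\bar H(\tau_i)\le\Gamma_i^2 .
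\]
Thinning occurs only in (iii), where $\delta_i\le2\delta$. By (\ref{thin}) and the law of total variance,
\[
\Var Q_i\le\frac{4\delta}\eta\int_{\beta_i}^{\beta_{i+1}}\bar H+\delta_i\Gamma_i+(\delta_i\Gamma_i)^2 .
\]
Integration by parts gives
\[
\sum_i\delta_i\Gamma_i\le\delta\int_0^{\beta_*}(\beta+n^{-2})\bigl(-\bar H'(\beta)\bigr)\,d\beta\le\delta(Q+1).
\]
The sum of the variances is therefore at most $4\delta Q/\eta+\delta(Q+1)+\delta^2(Q+1)^2=O(c_0\e^2)$.
\end{proof}

\subsection{Many chains from one seed}

Fix a large constant $c$. \emph{Run} $i$ consists of $m=O(n\log n)$ steps of the Gibbs sampler for $\pi_{\tau_i}$, represented by proposals as in Section \ref{sim}. We choose $m$ so that Proposition \ref{models} gives error $n^{-c}$, and so that every site is updated with probability at least $1-n^{-c}$. We choose $K=O(\log n)$ so that $m(1-p)^K\le n^{-c}$, and use only the proposals with $j\le K$.

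\paragraph{Public and private randomness.}
The \emph{public} variables of a run are $\tau_i$, the sites $v_t$ and the spins $a_{t,j}$. The laws $b_v$ are known to all machines, so these variables can be generated from $R=1+m+mK=O(n\log^2n)$ uniform numbers with $\ell=O(\log n)$ bits each. We take $\ell$ large enough that rounding changes the law of the outcome of a run by at most $n^{-c}$. For the rounding of $\tau_i$, this uses $\|\pi_\beta-\pi_{\beta'}\|\le n^2|\beta-\beta'|$.

We apply two-point sampling \cite{CG}. Let $\mathbb F$ be the field with $2^\ell\ge N$ elements, and label the runs by distinct elements $x_i\in\mathbb F$. The machines jointly draw two independent uniform vectors $\xi,\xi'\in\mathbb F^R$. Each machine draws and broadcasts $O(\log^2n)$ coordinates, which takes $O(\log^2n)$ rounds. Run $i$ reads its public variables from
\[
\xi+x_i\xi' .
\]
These vectors are uniform and pairwise independent, and every machine knows all of them.

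The remaining variables are \emph{private}, and are drawn afresh for each run. Machine $v_t$ draws $U_{t,j,u}$, and in (iii) the smaller endpoint of an edge decides whether it is kept. Thus the runs are pairwise independent.

\paragraph{Execution of a run.}
Run $i$ is assigned to machine $i\bmod n$. Site $v$ knows its own edges and all proposed spins. Without any communication it can compute, for its own steps $t$ and all $j,l\le K$, the lists $\mathcal C(t,j,l)$ and which proposals $(t,j)$ are blocked. It sends this information to the machine of the run. By Lemma \ref{trails}, it consists of $O(D^2K^2)=O(\log^4n)$ words, except with probability $O(n^{-c})$.

The proposal $(t,j)$ fails against $X_{t-1}$ exactly when it is blocked, or when $s\in\mathcal C(t,j,I_s)$ for some $s$. The machine of the run can therefore compute $I_1,\dots,I_m$ in order, provided none exceeds $K$. It then knows $X_m$.

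To evaluate $\hat H(X_m)$ it needs the following additional data.
\begin{itemize}
\item In (i), each $v$ sends the neighbors $u$ such that the last steps at $u$ and at $v$ have a proposed color in common. These pairs include all monochromatic edges of $X_m$. Given the sites $v_t$ and the proposals at $v$, the neighbors are listed independently, each with probability at most $K^2/q$. By Chernoff's bound, all these lists have length $O(\log^2n)$, except with probability $O(n^{-c})$.
\item In (ii), nothing more is needed.
\item In (iii), each $v$ sends the edges it has kept, with their couplings. Their expected number is at most $2/\eta$. So all these lists have length $O(\log n)$, except with probability $O(n^{-c})$.
\end{itemize}
A site whose message would exceed these bounds sends a failure symbol instead. The run returns $\tilde Q_i=0$ if this happens, if some $I_t$ exceeds $K$, or if some site is never updated. Otherwise it returns $\tilde Q_i=\delta_i\hat H(X_m)$.

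\paragraph{Conclusion.}
Each machine is responsible for $\lceil N/n\rceil=O(\e^{-2}\log n)$ runs. For each of them it receives $O(\log^4n)$ words from each site. These are sent directly, in $O(\e^{-2}\log^5n)$ rounds. Every machine then broadcasts the sum of its values $\tilde Q_i$, to precision $n^{-3}$.

Each $\tilde Q_i$ depends only on the variables of run $i$, so the $\tilde Q_i$ are pairwise independent. The law of $\tilde Q_i$ is within $O(n^{-c})$ of that of $Q_i$, both variables lie in $[0,n^3]$, and $N\le n^3$. For $c$ large enough, Lemma \ref{variance} therefore gives
\[
\Bigl|\EE\sum_i\tilde Q_i-Q\Bigr|\le\frac\e{100},\qquad\Var\sum_i\tilde Q_i=\sum_i\Var\tilde Q_i\le\frac{\e^2}{500}.
\]
By Chebyshev's inequality, the computed sum is within $\e/4$ of $Q$ with probability greater than $3/4$. This proves Theorem \ref{counting}. \qed

\begin{thebibliography}{99}

\bibitem{ACK} S.~Assadi, Y.~Chen, S.~Khanna, Sublinear algorithms for $(\Delta+1)$ vertex coloring, SODA 2019.

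\bibitem{BCCDL} H.~D.~Bui, S.~Chandra, Y.-J.~Chang, M.~Dory, D.~Leitersdorf, Improved all-pairs approximate shortest paths in Congested Clique, PODC 2024; arXiv:2405.02695.

\bibitem{CEFH} K.~Censor-Hillel, T.~Even, M.~Flin, M.~M.~Halld\'orsson, When MIS and maximal matching are easy in the Congested Clique, arXiv:2502.21031.

\bibitem{CFGUZ} Y.-J.~Chang, M.~Fischer, M.~Ghaffari, J.~Uitto, Y.~Zheng, The complexity of $(\Delta+1)$ coloring in congested clique, massively parallel computation, and centralized local computation, PODC 2019; arXiv:1808.08419.

\bibitem{CFYZ} X.~Chen, W.~Feng, Y.~Yin, X.~Zhang, Optimal mixing for two-state anti-ferromagnetic spin systems, FOCS 2022; arXiv:2203.07771.

\bibitem{CE} Y.~Chen, R.~Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, FOCS 2022.

\bibitem{CG} B.~Chor, O.~Goldreich, On the power of two-point based sampling, J.~Complexity 5 (1989).

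\bibitem{DLP} D.~Dolev, C.~Lenzen, S.~Peled, ``Tri, tri again'': finding triangles and small subgraphs in a distributed setting, DISC 2012.

\bibitem{FHY1} W.~Feng, T.~P.~Hayes, Y.~Yin, Distributed symmetry breaking in sampling (optimal distributed randomly coloring with fewer colors), preprint, 2018.

\bibitem{FHY2} W.~Feng, T.~P.~Hayes, Y.~Yin, Distributed Metropolis sampler with optimal parallelism, SODA 2021; arXiv:1904.00943.

\bibitem{FSY} W.~Feng, Y.~Sun, Y.~Yin, What can be sampled locally?, PODC 2017; arXiv:1702.00142.

\bibitem{FG} M.~Fischer, M.~Ghaffari, A simple parallel and distributed sampling technique: local Glauber dynamics, DISC 2018.

\bibitem{GM} A.~Gelman, X.-L.~Meng, Simulating normalizing constants: from importance sampling to bridge sampling to path sampling, Statist. Sci. 13 (1998).

\bibitem{GJL} H.~Guo, M.~Jerrum, J.~Liu, Uniform sampling through the Lov\'asz local lemma, J.~ACM 66 (2019).

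\bibitem{HKLYZ} D.~G.~Harris, V.~Kolmogorov, H.~Liu, Y.~Yin, Y.~Zhang, Near-optimal parallel approximate counting via sampling, arXiv:2604.01263.

\bibitem{H} M.~Huber, Approximation algorithms for the normalizing constant of Gibbs distributions, Ann. Appl. Probab. 25 (2015).

\bibitem{JN} T.~Jurdzi\'nski, K.~Nowicki, MST in $O(1)$ rounds of Congested Clique, SODA 2018.

\bibitem{L} C.~Lenzen, Optimal deterministic routing and sorting on the congested clique, PODC 2013.

\bibitem{LY} H.~Liu, Y.~Yin, Parallelize single-site dynamics up to Dobrushin criterion, arXiv:2111.04044.

\bibitem{LYZ} H.~Liu, Y.~Yin, Y.~Zhang, Work-efficient parallel counting via sampling, arXiv:2408.09719.

\bibitem{LPPP} Z.~Lotker, B.~Patt-Shamir, E.~Pavlov, D.~Peleg, Minimum-weight spanning tree construction in $O(\log\log n)$ communication rounds, SIAM J.~Comput. 35 (2005).

\bibitem{Sly} A.~Sly, Computational transition at the uniqueness threshold, FOCS 2010.

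\bibitem{SS} A.~Sly, N.~Sun, The computational hardness of counting in two-spin models on $d$-regular graphs, FOCS 2012.

\bibitem{S} J.~Z.~Sobel, Congested Clique counting for local Gibbs distributions, arXiv:2508.13083.

\end{thebibliography}

\end{document}
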